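\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\rd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\bb}{\bar\beta}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}

\begin{document}

\title[A short proof of linear stability of traveling Maxwellians]{A short proof of the linear stability of traveling Maxwellians for the Landau--Coulomb equation}
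\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaturvedi and Luk showed that, for the Landau--Coulomb equation linearized at a traveling Maxwellian, the microscopic part of a solution decays polynomially while the macroscopic part has a limit that is generally nonzero. We give a short proof of their full theorem, under a weaker assumption on the data. Decay comes from two weighted $L^2$ estimates for the microscopic part itself. No elliptic theory, no commutator of transport with collisions, and no weighted derivative estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Landau equation with Coulomb interaction, for a density $F(t,x,v)\ge0$ on $\R^3_x\times\R^3_v$, reads
\[
\rd_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(F,G)=\rd_{v_i}\int_{\R^3}\phi_{ij}(v-v_*)\big[F_*\,\rd_{v_j}G-G\,(\rd_{v_j}F)_*\big]\ud v_*.
\]
Here $\phi_{ij}(\xi)=|\xi|^{-1}(\delta_{ij}-\xi_i\xi_j/|\xi|^2)$, a star denotes evaluation at the starred variable, and repeated indices are summed. For $\alpha,\beta>0$, the traveling Maxwellian
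\[
\mu=e^{-\alpha|v|^2-\beta|x-tv|^2}
\]
is a solution. Substituting $F=\mu+\sqrt\mu f$ and keeping the linear terms gives
\begin{equation}\label{eq:linear}
Tf+Lf=0,\qquad T=\rd_t+v\cdot\nabla_x,\qquad
Lf=-\mu^{-\frac12}\big(Q(\mu,\mu^{\frac12}f)+Q(\mu^{\frac12}f,\mu)\big).
\end{equation}

With Coulomb interaction, the collision frequency of the expanding gas does not tend to zero, so $L$ is not a perturbation of $T$. Chaturvedi and Luk \cite{CL} determined the resulting dynamics: collisions damp the part of $f$ orthogonal to $\ker L$, and the rest is asymptotically transported. The aim of this paper is a \textbf{short proof of their theorem}.

To state it, set
\begin{equation}\label{eq:yz}
y=\frac{\sqrt{\alpha\beta}\,x}{\sqrt{\alpha+\beta t^2}},\qquad
z=\sqrt{\alpha+\beta t^2}\,v-\frac{\beta tx}{\sqrt{\alpha+\beta t^2}},
\end{equation}
so that $\mu=e^{-|y|^2-|z|^2}$. Let $\Pi$ be the $L^2_v$-orthogonal projection onto $\ker L=\mathrm{span}\{\sqrt\mu,z_i\sqrt\mu,|z|^2\sqrt\mu\}$. The functions $\Pi f$ and $(I-\Pi)f$ are the macroscopic and microscopic parts of $f$. Fix any $\beta_0\in(0,\beta/2)$ and put $\bb=\bb(t)=\beta_0(1+t^{-0.1})$. We write $\jap\xi=(1+|\xi|^2)^{1/2}$ and $g^\sharp(t,x,v)=g(t,x+tv,v)$. Unless stated otherwise, the constants $C$, $\delta>0$ and those implicit in $\ls$, $\approx$ depend only on $\alpha,\beta,\beta_0$ and the integer $K$ below. They never depend on $t_0$.

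\begin{theorem}[{\cite[Theorem 1.1]{CL}}]\label{thm:main}
Let $t_0\ge1$, let $K\ge3$ be an integer, and let $f_{t_0}$ be a smooth function whose energy $E_K$, defined in \eqref{eq:EK}, is finite. Then \eqref{eq:linear} has a unique solution $f\in C([t_0,\infty);L^2_{x,v})$ with $f(t_0)=f_{t_0}$, and for all $t\ge t_0$:
\begin{enumerate}
\item\label{p1} (Weighted bounds)
\[
\big\|e^{\frac{\alpha\bb|x|^2}{2(\alpha+\bb t^2)}}\jap{x/t}^{K-1}f\big\|_{L^2_{x,v}}\ls E_K^{\frac12},\qquad
\big\|e^{\frac12\alpha|v|^2+\frac12\bb|x-tv|^2}\jap{x/t}^{K}f\big\|_{L^2_{x,v}}\ls t^{0.55}E_K^{\frac12}.
\]
\item\label{p2} (Microscopic decay)
\[
\big\|\jap z^{-\frac12}\jap{x/t}^{K-2}(I-\Pi)f\big\|_{L^2_{x,v}}\ls t^{-\frac12}E_K^{\frac12}.
\]
\item\label{p3} (Faster local decay)
\[
\big\|e^{-\frac{\alpha\beta|x|^2}{\alpha+\beta t^2}}\jap z^{-1}\jap{x/t}^{K-3}(I-\Pi)f\big\|_{L^2_{x,v}}\ls t^{-1}E_K^{\frac12}.
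\]
\item\label{p4} (Convergence) There is $f^\sharp_\infty\in L^2_{x,v}$ such that
\[
\big\|\jap x^{-\frac12}(f^\sharp(t)-f^\sharp_\infty)\big\|_{L^2_{x,v}}\ls t^{-\frac12}E_3^{\frac12}.
\]
\item\label{p5} (Nontrivial limits) Let $\psi_0,\dots,\psi_4\in C_c^\infty(\R^3)$ be not all zero. If $t_0$ is large enough, depending on these functions, then the data
\begin{equation}\label{eq:data}
f_{t_0}=\big(\psi_0(x/t_0)+\psi_i(x/t_0)z_i+\psi_4(x/t_0)|z|^2\big)\sqrt\mu
\end{equation}
have finite energy and $f^\sharp_\infty\ne0$. Also, for every $t_0\ge1$, we have $f^\sharp_\infty\neq0$ whenever $\iint\sqrt\mu f_{t_0}\ud x\ud v\ne0$.
\end{enumerate}
\end{theorem}

Existence is Lemma~\ref{lem:existence}, and part \eqref{p1} is Proposition~\ref{prop:f}. Parts \eqref{p2} and \eqref{p3} follow from Theorem~\ref{thm:decay}. Parts \eqref{p4} and \eqref{p5} are Theorems~\ref{thm:limit} and~\ref{thm:nonzero}.

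\begin{remark}[The hypotheses]
Each term of $E_K$ is bounded by a constant times a term of the energy in \cite{CL}. That energy also contains Gaussian-weighted norms of $(t_0\nabla_x+\nabla_v)f_{t_0}$, for which we need only the unweighted $L^2$ norm. In addition, \cite{CL} takes $\beta_0$ small. So Theorem~\ref{thm:main} contains the original statement. The weights in \eqref{p1} increase with $\bb$, so they may also be taken with any constant $\bb\in(0,\beta_0]$.
\end{remark}

\begin{remark}[What is quoted]
The only estimates for the Landau operator that we quote are the two classical ones in Proposition~\ref{prop:Guo}. They concern the fixed Maxwellian $e^{-|z|^2}$, and \cite{CL} relies on them too. No result of \cite{CL} is used.
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{Lens variables}
In the variables $(t,y,z)$, equation \eqref{eq:linear} becomes
\[
\rd_tf+\theta'(t)(z\cdot\nabla_y-y\cdot\nabla_z)f+e^{-|y|^2}L_1f=0,\qquad\theta'(t)\approx t^{-2},
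\]
where $L_1$ is the linearization at $e^{-|z|^2}$. Transport is now a slow rotation, and neither $L_1$ nor $\Pi$ depends on $(t,y)$.

\subsubsection{Propagation of Gaussian weights}
Part \eqref{p1} follows from one Gr\"onwall inequality for a combination of its two norms. The weights, the decreasing function $\bb(t)$, and the pairing of a bounded norm with a growing one are taken from \cite{CL}. So is the use of $Y=t\nabla_x+\nabla_v$ and of the bound that $Y$ provides for $T\Pi f$.

\subsubsection{Estimates for the microscopic part}
Here our route differs. In \cite{CL}, decay is first proved for two time-weighted energies involving $Lf$. This requires the commutator $[T,L]$ and Gaussian-weighted bounds for $Yf$. Part \eqref{p3} is then recovered by second-order elliptic estimates and a compactness argument.

We estimate $h=(I-\Pi)f$ directly. It satisfies $Th+Lh=-[T,\Pi]f$, and an unweighted bound for $Yf$ makes the right-hand side $O(t^{-2})$. The key observation is Lemma~\ref{lem:slow}: on microscopic functions, $L_1$ stays coercive against powers of $\jap{z/N}^{-1}$ when $N$ is large, with no lower-order error. For squared norms $X_1$ and $X_2$ that control parts \eqref{p2} and \eqref{p3}, and data of unit energy, this gives
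\[
\int_{t_0}^\infty X_1\ud t\ls1,\qquad X_1'+\delta X_2\le Ct^{-2},\qquad X_2'\le Ct^{-2}X_2^{1/2}.
\]
Hence $X_1\ls t^{-1}$ and $X_2\ls t^{-2}$. Finally, $\Pi f$ converges along free trajectories because $T\Pi f=[T,\Pi]f$ is integrable in time.

\subsection{Related works}

\subsubsection{Traveling Maxwellians and vacuum}
For less soft interactions, dispersion dominates. See \cite{To,BGGL} for the Boltzmann equation near a traveling Maxwellian, and \cite{Luk} for the Landau equation near vacuum, where $Y$ is also used. For very soft potentials, Li recently proved nonlinear thermalization results near vacuum for the Landau equation with analytic data \cite{Li1} and for the cutoff Boltzmann equation \cite{Li2}. Those works use the variables $(x/t,x-tv)$, which are the large-time form of $(y,z)$ up to constant factors. There too, the macroscopic quantities converge because transport carries a factor $t^{-2}$. The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{CL}.

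\subsubsection{Global Maxwellians}
The coercivity of $L_1$ is due to Degond--Lemou \cite{DL} and Guo \cite{Guo}; Mouhot--Strain \cite{MS} gave a constructive proof. Exchanging velocity weights for time decay is a standard device for soft potentials \cite{SG06}. Gaussian weights are treated in \cite{SG08}, and decay in enlarged spaces in \cite{CM}.

\subsubsection{Tools from Schr\"odinger equations}
The change of variables \eqref{eq:yz} is the phase-space form of the lens transform \cite{Ni,Tao}. Identity \eqref{eq:IMS} is a version of the IMS localization formula \cite[Section~3.1]{CFKS}.

\subsection{Outline of the paper}
\textbf{Section~\ref{sec:notations}} fixes notation, and \textbf{Section~\ref{sec:collision}} proves two weighted bounds for $L$. \textbf{Section~\ref{sec:linear}} constructs the solution and sets up the energy method. \textbf{Section~\ref{sec:comm}} treats the commutators $[Y,L]$ and $[T,\Pi]$. The bounds for $f$ and $Yf$, the decay, and the limit are obtained in \textbf{Sections~\ref{sec:energy}}, \textbf{\ref{sec:decay}} and \textbf{\ref{sec:limit}}.

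\section{Notations}\label{sec:notations}

\subsection*{Variables and norms}
Let $t\ge1$, and define $\theta\in(0,\pi/2)$ by $\tan\theta=t\sqrt{\beta/\alpha}$. Put $p=\sqrt\alpha\,v$ and $q=\sqrt\beta\,(x-tv)$. Then \eqref{eq:yz} says
\[
y=p\sin\theta+q\cos\theta,\qquad z=p\cos\theta-q\sin\theta,
\]
and in particular $q=y\cos\theta-z\sin\theta$. We have
\begin{equation}\label{eq:sizes}
\sin\theta\approx1,\quad\cos\theta\approx t^{-1},\quad\theta'\approx t^{-2},\quad\jap y\approx\jap{x/t},\quad\jap z\ls\jap y\jap q.
\end{equation}
From now on, functions are regarded as functions of $(t,y,z)$. Since $\mathrm dy\ud z=(\alpha\beta)^{3/2}\ud x\ud v$, we may use $L^2_{y,z}$ in place of $L^2_{x,v}$. Its norm and inner product are $\|\cdot\|$ and $\jap{\cdot,\cdot}$, and those of $L^2_z$ are $|\cdot|_2$ and $\jap{\cdot,\cdot}_z$. For a symmetric matrix $B$ we write $B[\xi,\eta]=B_{ij}\xi_i\eta_j$ and $B[\xi]=B[\xi,\xi]$. The symbols $\nabla$ and $\rd_i$ refer to $z$.

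\subsection*{Vector fields}
Since $Tp=Tq=0$, we have $Ty=\theta'z$ and $Tz=-\theta'y$. Therefore
\begin{equation}\label{eq:TY}
T=\rd_t+\theta'R,\qquad R=z\cdot\nabla_y-y\cdot\nabla_z,\qquad
Y:=t\nabla_x+\nabla_v=\sqrt\alpha\,(\sin\theta\,\nabla_y+\cos\theta\,\nabla_z).
\end{equation}
The field $R$ is divergence free, and $[T,Y]=0$.

\subsection*{The linear operator}
Put $\rho=e^{-|y|^2}$ and $M=e^{-|z|^2}$. Because $\phi$ is homogeneous of degree $-1$, the operator $Q$ is invariant under translations and dilations of $v$. Hence
\[
L=\rho L_1,\qquad L_1u=-M^{-\frac12}\big(Q(M,M^{\frac12}u)+Q(M^{\frac12}u,M)\big),
\]
with $Q$ acting in $z$. Likewise, $\Pi$ is the fixed projection of $L^2_z$ onto $\mathrm{span}\{1,z_i,|z|^2\}\sqrt M$. We set
\[
\sigma=\phi*M,\qquad D(u)=\jap{L_1u,u}_z,\qquad|u|_\sigma^2=\int\big(\sigma[\nabla u]+\jap z^{-1}u^2\big)\ud z.
\]

\subsection*{Weight functions}
Let $\kappa=\bb/\beta$, which stays in a compact subset of $(0,1)$, and define
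\[
a=\cos^2\theta+\kappa\sin^2\theta,\qquad b=(1-\kappa)\sin\theta\cos\theta,\qquad m=\kappa/a,\qquad\zeta=z+by/a.
\]
Completing the square in $z$ gives
\[
\alpha|v|^2+\bb|x-tv|^2=|p|^2+\kappa|q|^2=m|y|^2+a|\zeta|^2,\qquad m|y|^2=\frac{\alpha\bb|x|^2}{\alpha+\bb t^2}.
\]
So the two weights in part \eqref{p1} are comparable to
\[
W_0=\jap y^{K-1}e^{\frac12m|y|^2},\qquad W_1=\jap y^Ke^{\frac12(|p|^2+\kappa|q|^2)}=\jap ye^{\frac12a|\zeta|^2}W_0.
\]
From $1-a=(1-\kappa)\sin^2\theta$ and $m^{-1}=1+(\kappa^{-1}-1)\cos^2\theta$ we read off
\begin{equation}\label{eq:abm}
a\approx1-a\approx m\approx1,\qquad0\le b\ls t^{-1},\qquad0\le1-m\ls t^{-2},\qquad|m'|\ls t^{-3}.
\end{equation}
In particular, every fixed power of $\jap y$ is bounded by a multiple of $W_0$.

\subsection*{Initial energy}
With all weights and operators taken at $t=t_0$, let
\begin{equation}\label{eq:EK}
\begin{split}
E_K={}&\|W_0f_{t_0}\|^2+t_0^{-1.1}\|W_1f_{t_0}\|^2+\|Yf_{t_0}\|^2\\
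&+t_0\jap{\jap y^{-2}W_0^2f_{t_0},Lf_{t_0}}+t_0^2\|\jap y^{-2}W_0Lf_{t_0}\|^2.
\end{split}
\end{equation}

\section{Landau collisional operator}\label{sec:collision}

In this section, $g$ and $u$ are Schwartz functions of $z$.

\subsection{Representation formulas}

\begin{lemma}\label{lem:rep}
Let $A=\nabla+z$ and $Gu=\sqrt{M_*}\,Au-\sqrt M\,(Au)_*$. Then
\begin{gather}
\jap{L_1g,u}_z=\frac12\iint\phi(z-z_*)[Gg,Gu]\ud z\ud z_*,\label{eq:form}\\
L_1u=-\nabla\cdot(\sigma\nabla u)+(\sigma[z]-12\pi M)u-\calK u,\label{eq:rep}
\end{gather}
where $\calK$ is the integral operator with kernel $k=4\sqrt{MM_*}\,\big(\phi(z-z_*)[z_*]-|z-z_*|^{-1}\big)$. Moreover,
\begin{equation}\label{eq:K}
|k|\ls\sqrt{MM_*}\,\jap{z_*}^2|z-z_*|^{-1},\qquad|\calK u|\ls\sqrt M\,|u|_2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi(\xi)\xi=0$, we have $\sqrt M\,L_1g=-\nabla\cdot\int\sqrt{MM_*}\,\phi(z-z_*)Gg\ud z_*$. Integrating by parts and symmetrizing in $(z,z_*)$ gives \eqref{eq:form}.

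Next, $\rd_i\rd_j\phi_{ij}$ is $-8\pi$ times the Dirac mass, so $Q(F_1,F_2)=(\phi_{ij}*F_1)\rd_i\rd_jF_2+8\pi F_1F_2$. Also $\rd_i\sigma_{ij}=-2\sigma_{ij}z_j$, and taking the divergence gives $\operatorname{tr}\sigma=2\sigma[z]+4\pi M$. Using also $\operatorname{tr}\phi(\xi)=2/|\xi|$, we obtain
\[
M^{-\frac12}Q(M,M^{\frac12}u)=\nabla\cdot(\sigma\nabla u)-(\sigma[z]-4\pi M)u,\qquad M^{-\frac12}Q(M^{\frac12}u,M)=\calK u+8\pi Mu.
\]
This is \eqref{eq:rep}. The bound on $k$ is immediate. The bound on $\calK u$ follows by Cauchy--Schwarz, because $|\xi|^{-2}$ is locally integrable in $\R^3$.
\end{proof}

By \eqref{eq:form}, $L_1$ is symmetric and nonnegative, and $L_1\Pi=\Pi L_1=0$. For a Lipschitz function $W$ and $U=Wu$, one integration by parts in \eqref{eq:rep} gives
\begin{equation}\label{eq:IMS}
\jap{W^2u,L_1u}_z=\int\Big(\sigma[\nabla U]+(\sigma[z]-12\pi M)U^2-\sigma[\nabla W]u^2\Big)\ud z-\jap{W^2u,\calK u}_z.
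\end{equation}

We quote the following from \cite[Lemma~3, Corollary~1 and Lemma~5]{Guo}; see also \cite[Theorem~1.2]{MS}.

\begin{proposition}\label{prop:Guo}
Let $P_z$ be the orthogonal projection of $\R^3$ onto $\R z$. With absolute constants,
\begin{gather}
\sigma[\xi]\approx\jap z^{-3}|P_z\xi|^2+\jap z^{-1}|(I-P_z)\xi|^2,\label{eq:sigma}\\
D(u)\gtrsim|(I-\Pi)u|_\sigma^2.\label{eq:coercive}
\end{gather}
\end{proposition}

\subsection{Weighted estimates}

We begin with the Gaussian weight. It is truncated in order to justify the energy estimate later.

\begin{lemma}\label{lem:Gauss}
Let $n\ge1$ and $W=\min(W_1,n)$. For every $(t,y)$, with $C$ independent of $n$,
\[
\jap{W^2u,Lu}_z\ge-Ct^{-2}|Wu|_2^2-C\jap y^{2K+1}|u|_2^2.
\]
\end{lemma}

\begin{proof}
Almost everywhere, $\nabla\log W$ is $az+by$ or $0$. By convexity,
\[
\sigma[\nabla\log W]\le a\,\sigma[z]+\frac{b^2}{1-a}\,\sigma[y].
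\]
By \eqref{eq:sigma}, $\rho\,\sigma[y]\ls1$ and $\sigma[z]+M\gtrsim\jap z^{-1}$. So \eqref{eq:IMS} and \eqref{eq:abm} give
\[
\jap{W^2u,Lu}_z\ge\delta\big|\rho^{\frac12}\jap z^{-\frac12}Wu\big|_2^2-Ct^{-2}|Wu|_2^2-C|\sqrt\mu\,Wu|_2^2-\rho\,|\jap{W^2u,\calK u}_z|.
\]
Now $\sqrt\mu\,W\le\jap y^Ke^{-\frac12(1-\kappa)|q|^2}$. This bounds the third term. With \eqref{eq:sizes} and the change of variables $z\mapsto q$, it also gives $|\jap z^{1/2}\sqrt\mu\,W|_2\ls\jap y^{K+1/2}$. Hence, by \eqref{eq:K},
\[
\rho\,|\jap{W^2u,\calK u}_z|\ls|u|_2\int\rho^{\frac12}W|u|\cdot\sqrt\mu\,W\ud z\ls\jap y^{K+\frac12}|u|_2\,\big|\rho^{\frac12}\jap z^{-\frac12}Wu\big|_2.
\]
Young's inequality finishes the proof.
\end{proof}

The next lemma is the source of the decay rates.

\begin{lemma}\label{lem:slow}
There is an absolute constant $N\ge1$ such that $\omega=\jap{z/N}^{-1}$ has the following property. If $h=(I-\Pi)u$ and $j\in\{0,\frac12,1\}$, then
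\begin{equation}\label{eq:slow}
\jap{\omega^{2j}h,L_1h}_z\gtrsim|\omega^{j+\frac12}h|_2^2.
\end{equation}
In particular,
\begin{equation}\label{eq:inverse}
|\omega^{\frac12}h|_2^2\ls D(u),\qquad|\omega h|_2\ls|L_1u|_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\omega^j$, $U=Wh$ and $J=|\jap z^{-1/2}U|_2$. Until $N$ is chosen, constants are independent of $N$. We have
\[
|\nabla W|\le\frac WN\le\frac1N,\qquad0\le\frac1W-1\le\frac{|z|}N,\qquad\Big|\frac W{W_*}-1\Big|\le\frac{|z-z_*|\jap{z_*}}N.
\]
Compare \eqref{eq:IMS} for the pair $(W,h)$ with the same identity for the pair $(1,U)$:
\[
\jap{W^2h,L_1h}_z=D(U)-\int\sigma[\nabla\log W]\,U^2\ud z-\iint k\,\Big(\frac W{W_*}-1\Big)UU_*\ud z\ud z_*.
\]
Since $|\sigma|\ls\jap z^{-1}$ and $|k(W/W_*-1)|\ls N^{-1}\sqrt{MM_*}\jap{z_*}^3$, both integrals are $O(N^{-1}J^2)$.

Since $\Pi h=0$, we have $\Pi U=\Pi((1-W^{-1})U)$. The range of $\Pi$ consists of Schwartz functions, so $|\Pi U|_2\ls N^{-1}J$. For large $N$, \eqref{eq:coercive} therefore gives
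\[
\jap{W^2h,L_1h}_z\ge\big(\delta(1-C/N)^2-C/N\big)J^2\ge\tfrac\delta2J^2.
\]
Fix such an $N$. Then $\omega\approx\jap z^{-1}$, and \eqref{eq:slow} follows. The two bounds in \eqref{eq:inverse} are the case $j=0$, and the case $j=\frac12$ combined with Cauchy--Schwarz.
\end{proof}

\section{The linearized equation}\label{sec:linear}

\subsection{Existence and reduction to test data}

\begin{lemma}\label{lem:existence}
For $f_{t_0}\in L^2$, equation \eqref{eq:linear} has exactly one distributional solution $f\in C([t_0,\infty);L^2)$ with these data, and $\|f(t)\|\le\|f_{t_0}\|$. If $f_{t_0}$ is in the Schwartz class $\mathcal S$, then $f\in C^1([t_0,\infty);\mathcal S)$.
\end{lemma}

\begin{proof}
We use vanishing viscosity. Let $\Lambda=\jap{(y,z)}$, and let $\mathcal H^n$ have the norm $\sum_{|\gamma|\le n}\|\Lambda^n\rd_{y,z}^\gamma\cdot\|$. The coefficients in \eqref{eq:rep} are bounded with all their derivatives. The operator $\rho\calK$ is bounded on $\mathcal H^n$, because $\calK$ is built from convolutions and Gaussian factors. Add $-\varepsilon\Delta_{y,z}$ to $L$. In the variables $(t,p,q)$ the equation is then uniformly parabolic with bounded coefficients, so Schwartz data have a Schwartz solution.

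Apply $\rd_{y,z}^\gamma$ with $|\gamma|\le n$, and test with $\Lambda^{2n}\rd_{y,z}^\gamma f$. We have $R\Lambda=0$, and $[\rd_{y,z}^\gamma,R]$ has constant coefficients and order $|\gamma|$. An error term contains $n+1$ derivatives of $f$ only if a single derivative falls on $\rho\sigma$ or on $\Lambda^{2n}$. The dissipation absorbs these terms, since \eqref{eq:sigma} and $|\nabla\sigma|\ls|\cdot|^{-2}*M\ls\jap z^{-2}$ give
\[
|\rho\sigma\xi|^2+|\rd_{y,z}(\rho\sigma)\xi|^2\ls\rho\,\sigma[\xi].
\]
By Gr\"onwall's inequality, each $\mathcal H^n$ norm is bounded locally in time, uniformly in $\varepsilon\le1$. A subsequence converges as $\varepsilon\to0$ to a solution in $C^1([t_0,\infty);\mathcal S)$.

Since $L\ge0$, the $L^2$ norm does not increase, and density gives solutions for $L^2$ data. The backward adjoint equation has the same form. Testing against its Schwartz solutions gives uniqueness.
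\end{proof}

The two norms that will decay are
\[
X_i[g]=\|\Omega_i(I-\Pi)g\|^2,\qquad\Omega_1=\jap y^{K-2}\omega^{\frac12},\qquad\Omega_2=\rho^{\frac12}\omega.
\]

\begin{lemma}\label{lem:X}
If $g(y,z)$ is smooth and $g,Lg\in L^2$, then for every $t\ge1$,
\begin{align}
X_1[g]&\ls\jap{\jap y^{-2}W_0^2g,Lg}+t^{-2}\|W_0g\|^2,\label{eq:X1}\\
X_2[g]&\ls\|\jap y^{-2}W_0Lg\|^2+t^{-2}\|W_0g\|^2.\label{eq:X2}
\end{align}
\end{lemma}

\begin{proof}
The inequality $1\le e^{-r}+r$, with $r=(1-m)|y|^2$, gives $1\le\rho e^{m|y|^2}+Ct^{-2}|y|^2$. Multiply this by $|\Omega_i(I-\Pi)g|_2^2$, apply \eqref{eq:inverse} to $u=g(y,\cdot)$ in the first term, and integrate in $y$.

It remains to extend \eqref{eq:inverse} to smooth $u$ with $u,L_1u\in L^2_z$. Let $\chi_n=\chi(z/n)$ be standard cutoffs. Identity \eqref{eq:IMS} with $W=\chi_n$ and Fatou's lemma show that $\sigma[\nabla u]\in L^1$. By \eqref{eq:rep}, $L_1(\chi_nu)\to L_1u$ in $L^2_z$. So \eqref{eq:inverse} passes from $\chi_nu$ to $u$.
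\end{proof}

As a consequence,
\begin{equation}\label{eq:calE}
\calE_K:=\|W_0f_{t_0}\|^2+t_0^{-1.1}\|W_1f_{t_0}\|^2+\|Yf_{t_0}\|^2+t_0X_1[f_{t_0}]+t_0^2X_2[f_{t_0}]\ls E_K.
\end{equation}
We will prove all estimates with $\calE_K$ on the right-hand side. For fixed $t_0$, this quantity is comparable to $\|W_1f_{t_0}\|^2+\|Yf_{t_0}\|^2$. Hence $\chi(y/n)\chi(z/n)f_{t_0}\to f_{t_0}$ in the norm $\calE_K^{1/2}$, and the corresponding solutions converge in $C([t_0,\infty);L^2)$. By Fatou's lemma, bounds on weighted $L^2$ norms pass to the limit. \emph{In proving such bounds we therefore assume that $f_{t_0}\in C_c^\infty$}, so that $f\in C^1([t_0,\infty);\mathcal S)$.

\subsection{The weighted energy identity}

Let $g\in C^1([t_0,\infty);\mathcal S)$ solve $Tg+Lg=S$. If $W$ is locally Lipschitz, and $W$ and its first derivatives grow at most polynomially, then
\begin{equation}\label{eq:energy}
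\ddt\|Wg\|^2+2\jap{W^2g,Lg}=\jap{(TW^2)g,g}+2\jap{W^2g,S}.
\end{equation}

\begin{lemma}\label{lem:TW}
We have $TW_0^2\le Ct^{-1.45}(W_0^2+t^{-1.1}W_1^2)$ and $TW_1^2\le Ct^{-2}W_1^2$.
\end{lemma}

\begin{proof}
Let $r=W_1/W_0$, so that $r\gtrsim\jap y\jap\zeta$. By \eqref{eq:abm}, $|z|\ls|\zeta|+t^{-1}|y|$. Thus
\[
T\log W_0^2=m'|y|^2+2\theta'\Big(m+\frac{K-1}{\jap y^2}\Big)y\cdot z\le C(t^{-2}r+t^{-3}r^2)\le Ct^{-1.45}(1+t^{-1.1}r^2).
\]
For $W_1$, we use $\kappa'\approx-t^{-1.1}$ and $|z|\ls|y|+|q|$:
\[
T\log W_1^2=\kappa'|q|^2+2K\theta'\frac{y\cdot z}{\jap y^2}\le-\delta t^{-1.1}|q|^2+Ct^{-2}(1+|q|)\le Ct^{-2}.\qedhere
\]
\end{proof}

\section{Commutator estimates}\label{sec:comm}

Only unweighted estimates are needed here, and $g$, $u$ are again Schwartz. Write $\calD(u)=\jap{Lu,u}_z=\rho D(u)$.

\subsection{Commutator $[Y,L]$}

\begin{lemma}\label{lem:YL}
For every $(t,y)$ and $l\in\{1,2,3\}$,
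\[
|\jap{[Y_l,L]g,u}_z|\ls\big(\jap y\calD(g)^{\frac12}+t^{-1}|g|_2\big)\calD(u)^{\frac12}+t^{-1}\calD(g)^{\frac12}|u|_2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:TY}, $[Y_l,L]=\sqrt\alpha\,(-2y_l\sin\theta\,L+\rho\cos\theta\,[\rd_l,L_1])$. The first term is handled by Cauchy--Schwarz for the nonnegative form of $L$. By \eqref{eq:coercive}, $|u|_\sigma\ls D(u)^{1/2}+|u|_2$. Since $\cos\theta\ls t^{-1}$ and $\rho\le1$, it is enough to show that
\begin{equation}\label{eq:dL}
|\jap{[\rd_l,L_1]g,u}_z|\ls|g|_\sigma D(u)^{\frac12}+D(g)^{\frac12}|u|_\sigma.
\end{equation}
The field $\rd_{z_l}+\rd_{z_{*l}}$ annihilates $\phi(z-z_*)$. With $e_l$ the $l$-th unit vector,
\[
(\rd_{z_l}+\rd_{z_{*l}})Gu=G\rd_lu+G_lu,\qquad G_lu=\sqrt{M_*}\,(ue_l-z_{*l}Au)-\sqrt M\,(u_*e_l-z_l(Au)_*).
\]
Apply this field to the integrand of \eqref{eq:form}. The result has integral zero, so
\[
\jap{[\rd_l,L_1]g,u}_z=\frac12\iint\big(\phi[G_lg,Gu]+\phi[Gg,G_lu]\big)\ud z\ud z_*.
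\]
By Cauchy--Schwarz, \eqref{eq:dL} follows once we know that $\iint\phi[G_lu]\ls|u|_\sigma^2$.

Let $\tilde\sigma=\phi*(|z|^2M)$, a nonnegative matrix. Then $|\tilde\sigma|\ls\jap z^{-1}$. Also $\tilde\sigma[z]\ls\jap z^{-1}$, because $\phi(z-z_*)[z]=\phi(z-z_*)[z_*]$. Splitting $\xi=P_z\xi+(I-P_z)\xi$ and using \eqref{eq:sigma}, we get $\tilde\sigma[\xi]\ls\sigma[\xi]$. Hence
\[
\iint\phi[G_lu]\ud z\ud z_*\ls\int\big(\sigma[e_l]u^2+\tilde\sigma[\nabla u+zu]\big)\ud z\ls|u|_\sigma^2.\qedhere
\]
\end{proof}

\subsection{Commutator $[T,\Pi]$}

\begin{lemma}\label{lem:TPi}
We have $\|[T,\Pi]g\|\ls t^{-2}(\|Yg\|+\|\jap yg\|)$.
\end{lemma}

\begin{proof}
The projection $\Pi$ commutes with $\rd_t$, $y$ and $\nabla_y$. So, by \eqref{eq:TY},
\[
[T,\Pi]=\theta'\big([z_l,\Pi]\rd_{y_l}-y_l[\rd_l,\Pi]\big),\qquad\rd_{y_l}=\frac{Y_l}{\sqrt\alpha\sin\theta}-\cot\theta\,\rd_l.
\]
The operators $[z_l,\Pi]$, $[z_l,\Pi]\rd_l$ and $[\rd_l,\Pi]$ have Schwartz kernels, so they are bounded on $L^2_z$.
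\end{proof}

\section{Energy estimates for $f$ and $Yf$}\label{sec:energy}

\begin{proposition}\label{prop:f}
Let $\calN=\|W_0f\|^2+t^{-1.1}\|W_1f\|^2$. Then
\[
\sup_{t\ge t_0}\calN(t)+\int_{t_0}^\infty\jap{W_0^2f,Lf}\ud t\ls\calE_K.
\]
In particular, part \eqref{p1} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Put $W_{i,n}=\min(W_i,n)$. Almost everywhere, $TW_{i,n}^2$ equals $TW_i^2$ where $W_i<n$, and vanishes elsewhere. So \eqref{eq:energy} and Lemmas~\ref{lem:Gauss} and~\ref{lem:TW} give
\begin{align*}
\ddt\|W_{1,n}f\|^2&\le Ct^{-2}\|W_{1,n}f\|^2+C\|\jap y^{K+\frac12}f\|^2,\\
\ddt\|W_{0,n}f\|^2+2\jap{W_{0,n}^2f,Lf}&\le Ct^{-1.45}\calN.
\end{align*}
Since $f$ is Schwartz, the first inequality shows that $\|W_1f\|$, and hence $\calN$, is locally bounded in time.

Multiply the first inequality by $t^{-1.1}$, add the second, and use $\jap y^{K+1/2}\ls W_0$. The weight $W_0$ does not depend on $z$, so $\jap{W_{0,n}^2f,Lf}$ is nonnegative and increases with $n$. Integrating in time and letting $n\to\infty$, we obtain
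\[
\calN(t)+2\int_{t_0}^t\jap{W_0^2f,Lf}\ud s\le\calN(t_0)+C\int_{t_0}^ts^{-1.1}\calN(s)\ud s.
\]
Gr\"onwall's inequality applies uniformly in $t_0\ge1$.
\end{proof}

\begin{proposition}\label{prop:Yf}
For all $t\ge t_0$, we have $\|Yf\|^2\ls\calE_K$. Consequently, $S:=[T,\Pi]f$ satisfies
\begin{equation}\label{eq:S}
\|S\|\ls t^{-2}\calE_K^{\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
We have $(T+L)Y_lf=-[Y_l,L]f$. Use \eqref{eq:energy} with $W=1$ and Lemma~\ref{lem:YL}, and absorb $\calD(Y_lf)$ by Young's inequality. This gives
\[
\ddt\|Yf\|^2\le Ct^{-2}\big(\|Yf\|^2+\|f\|^2\big)+C\jap{\jap y^2f,Lf}.
\]
Since $\jap y\le W_0$, Proposition~\ref{prop:f} and Gr\"onwall's inequality bound $\|Yf\|$. Then \eqref{eq:S} follows from Lemma~\ref{lem:TPi}.
\end{proof}

Because $\Pi L=L\Pi=0$, the two parts of $f$ satisfy
\begin{equation}\label{eq:split}
T\Pi f=S,\qquad Th+Lh=-S,\qquad h:=(I-\Pi)f.
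\end{equation}

\section{Decay estimates for the microscopic part}\label{sec:decay}

\begin{theorem}\label{thm:decay}
For all $t\ge t_0$,
\[
\big\|\jap y^{K-2}\jap z^{-\frac12}h\big\|\ls t^{-\frac12}\calE_K^{\frac12},\qquad\big\|\rho^{\frac12}\jap z^{-1}h\big\|\ls t^{-1}\calE_K^{\frac12}.
\]
Since $\rho\jap y^{K-3}\ls\rho^{1/2}$, parts \eqref{p2} and \eqref{p3} of Theorem~\ref{thm:main} follow.
\end{theorem}

\begin{proof}
Write $\calE=\calE_K$ and $X_i=X_i[f(t)]=\|\Omega_ih\|^2$. We must show that $X_1\ls t^{-1}\calE$ and $X_2\ls t^{-2}\calE$. Both hold at $t_0$ by \eqref{eq:calE}. By Proposition~\ref{prop:f} and \eqref{eq:X1},
\begin{equation}\label{eq:intX1}
\sup_{t\ge t_0}\|\jap y^{2K}h\|^2+\int_{t_0}^\infty X_1\ud t\ls\calE.
\end{equation}

\emph{Step 1: Two differential inequalities.}
Apply \eqref{eq:energy} to $h$ with $W=\Omega_i$. Lemma~\ref{lem:slow}, with $j=\frac12$ and with $j=1$, gives
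\[
\jap{\Omega_1^2h,Lh}\gtrsim X_2,\qquad\jap{\Omega_2^2h,Lh}\ge0.
\]
The weights do not depend on $t$, and $|R\log\Omega_i|\ls\jap y\jap z$. Since $\jap z\omega\ls1$, it follows that
\[
|T\Omega_1^2|\ls t^{-2}\jap y^{2K-3},\qquad|T\Omega_2^2|\ls t^{-2}\Omega_2.
\]
Also $\Omega_1^2\le\jap y^{2K}$ and $\Omega_2\le1$. By \eqref{eq:S} and \eqref{eq:intX1}, we obtain
\begin{align}
X_1'+\delta X_2&\le C\|\jap y^{2K}h\|\,\big(t^{-2}\|h\|+\|S\|\big)\le Ct^{-2}\calE,\label{eq:ode1}\\
X_2'&\le C\|\Omega_2h\|\,\big(t^{-2}\|h\|+\|S\|\big)\le Ct^{-2}\calE^{\frac12}X_2^{\frac12}.\label{eq:ode2}
\end{align}

\emph{Step 2: Integration.}
By \eqref{eq:ode1}, $(t^2X_1)'+\delta t^2X_2\le2tX_1+C\calE$. Integrating and using \eqref{eq:intX1},
\[
t^2X_1(t)+\delta\int_{t_0}^ts^2X_2\ud s\le t_0^2X_1(t_0)+2t\int_{t_0}^tX_1\ud s+Ct\calE\ls t\calE.
\]
This gives the bound for $X_1$. By \eqref{eq:ode2} and Young's inequality, $(t^3X_2)'\le Ct^2X_2+C\calE$. Therefore
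\[
t^3X_2(t)\le t_0^3X_2(t_0)+C\int_{t_0}^ts^2X_2\ud s+Ct\calE\ls t\calE.\qedhere
\]
\end{proof}

\section{Limit at $t=\infty$}\label{sec:limit}

The map $g\mapsto g^\sharp$ preserves the $L^2_{x,v}$ norm, and $\rd_tg^\sharp=(Tg)^\sharp$. In this section we apply the preceding estimates with $K=3$, noting that $E_3\le E_K$.

\begin{theorem}\label{thm:limit}
There is $f^\sharp_\infty\in L^2_{x,v}$ such that
\begin{equation}\label{eq:macro}
\|(\Pi f)^\sharp(t)-f^\sharp_\infty\|_{L^2_{x,v}}\ls t^{-1}E_3^{\frac12},
\end{equation}
and part \eqref{p4} of Theorem~\ref{thm:main} holds with this function.
\end{theorem}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:S}, for $t'\ge t\ge t_0$,
\[
\|(\Pi f)^\sharp(t')-(\Pi f)^\sharp(t)\|_{L^2_{x,v}}\ls t^{-1}\calE_3^{\frac12}.
\]
This bound extends from test data to general data as explained after \eqref{eq:calE}. It gives the limit and \eqref{eq:macro}. For the remaining part $h$, \eqref{eq:sizes} and Theorem~\ref{thm:decay} give
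\[
\|\jap x^{-\frac12}h^\sharp\|_{L^2_{x,v}}\approx\|\jap q^{-\frac12}h\|\ls\|\jap y^{\frac12}\jap z^{-\frac12}h\|\ls t^{-\frac12}E_3^{\frac12}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nonzero}
Part \eqref{p5} of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Let $f_{t_0}$ be as in \eqref{eq:data}, and allow constants to depend on $\psi_0,\dots,\psi_4$. Then $\Pi f_{t_0}=f_{t_0}$ and $Lf_{t_0}=0$. At time $t_0$ we have $x/t_0=y/(\sqrt\alpha\sin\theta)$ with $\sin\theta\approx1$. So, uniformly in $t_0\ge1$,
\[
\|f_{t_0}\|\gtrsim1,\qquad|f_{t_0}|+|Yf_{t_0}|\ls\mathbf 1_{\{|y|\le C\}}\jap z^3\sqrt\mu.
\]
Since $W_1\sqrt\mu=\jap y^Ke^{-\frac12(1-\kappa)|q|^2}$, it follows that $E_K\ls1$. Taking $t=t_0$ in \eqref{eq:macro} gives $\|f^\sharp_\infty\|_{L^2_{x,v}}\ge\delta-Ct_0^{-1}$, which is positive for large $t_0$.

For the last assertion, $T\sqrt\mu=L\sqrt\mu=0$. Hence $\iint\sqrt\mu\,\Pi f=\iint\sqrt\mu f$ is constant in time. The function $\mu^\sharp$ does not depend on $t$, so \eqref{eq:macro} gives
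\[
\iint\sqrt{\mu^\sharp}\,f^\sharp_\infty\ud x\ud v=\iint\sqrt\mu\,f_{t_0}\ud x\ud v.\qedhere
\]
\end{proof}

\end{document}
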